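\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,times,hyperref}

\newcommand{\1}{\mathbf{1}}
\newcommand{\tr}{\triangle}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{CO}[theorem]{Corollary}
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{QU}[theorem]{Question}
\newtheorem{DE}[theorem]{Definition}
\newcounter{claimnb}[theorem]
\newtheorem{claim}[claimnb]{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}

\title{On packing all but $O(\rho)$ dijoins, and Woodall's Conjecture for $\rho\leq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(D,w)$ be a weighted digraph whose dicuts all have weight at least $\tau$. Abdi, Cornu\'ejols and Zlatin introduced a parameter $\rho$, defined by the residues modulo $\tau$ of the vertex imbalances. They packed $\tau$ dijoins when $\rho\leq 2$, and when $\rho=\tau=3$ and $w=\1$. We prove the following.
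\begin{itemize}
\item[(i)] For every $\rho\geq 2$ there is a $w$-weighted packing of at least $\tau-4\rho+7$ dijoins. If $\tau\geq 8\rho-12$, then $w$ splits into a $k$-dijoin and a $(\tau-k)$-dijoin for every $0<k<\tau$.
\item[(ii)] If $\rho\leq 3$, then $\tau-1$ dijoins can be packed, and $\tau$ can be packed when the arcs of nonzero weight form at most two components. Hence Woodall's Conjecture holds for $\rho\leq 3$ and every $\tau$.
\item[(iii)] For every $\tau\geq 3$ there is an instance with $\rho=3\tau$ that does not split into a dijoin and a $(\tau-1)$-dijoin.
\end{itemize}
Both bounds in (ii) are tight. Part (iii) shows that the threshold in (i) has the right order, and it refutes the repair of the Edmonds--Giles Conjecture proposed by the same authors.
\end{abstract}

\noindent{\bf Keywords:} dijoins, Woodall's Conjecture, packing common bases, matroid intersection, leverage scores

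\section{Introduction}

Let $D=(V,A)$ be a digraph. A \emph{shore} is a nonempty proper subset $U$ of $V$ that no arc enters. The arcs leaving a shore form a \emph{dicut} $\delta^+(U)$. A \emph{$k$-dijoin} is an arc set with at least $k$ arcs in each dicut, and a \emph{dijoin} is a $1$-dijoin. For $w\in\mathbb{Z}^A_{\geq0}$, let $\nu(D,w)$ be the largest number of dijoins that together use each arc $a$ at most $w_a$ times.

Splitting an arc of positive weight into parallel arcs of weight $1$ changes nothing of interest here. So, except in \S\ref{sec:example}, we take $w\in\{0,1\}^A$ and write $A_1$ for the set of arcs of weight $1$. Then $\nu(D,w)$ is the largest number of disjoint dijoins inside $A_1$.

\begin{QU}
If every dicut has weight at least $\tau$, how far below $\tau$ can $\nu(D,w)$ be?
\end{QU}

Woodall's Conjecture~\cite{Woodall} says that there is no gap when $w=\1$. Edmonds and Giles~\cite{EG} expected the same for all $w$, but Schrijver~\cite{Schrijver80} found an instance with a gap of one. We bound the gap in terms of a parameter introduced by Abdi, Cornu\'ejols and Zlatin~\cite{ACZ}.

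\subsection{Highlights of this paper}

\begin{DE}[\cite{ACZ}]
With residues taken in $\{0,\ldots,\tau-1\}$, let
$$\rho(\tau,D,w):=\frac1\tau\sum_{v\in V}\Big(\big(w(\delta^+(v))-w(\delta^-(v))\big)\bmod \tau\Big).$$
\end{DE}

Let $\tau\geq2$, and suppose every dicut has weight at least $\tau$. It is shown in~\cite{ACZ} that $\nu(D,w)\geq\tau$ if $\rho(\tau,D,w)\leq2$, and also if $\rho(\tau,D,w)=\tau=3$ and $w=\1$. It is also shown there that, for $w=\1$, the arcs split into a dijoin and a $(\tau-1)$-dijoin.

\paragraph{Four principal results.} Let $\rho\geq2$ be an integer with $\rho(\tau,D,w)\leq\rho$.
\begin{enumerate}
\item[{\bf R1}] If $\tau\geq4\rho-6$, then $A_1$ can be partitioned into $\tau-4\rho+6$ dijoins and a $(4\rho-6)$-dijoin. Hence $\nu(D,w)\geq\tau-4\rho+7$ for all $\tau$.
\item[{\bf R2}] If $\tau\geq8\rho-12$, then $A_1$ can be partitioned into a $k$-dijoin and a $(\tau-k)$-dijoin for each $k\in[\tau-1]$.
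\item[{\bf R3}] If $\rho\leq3$, then $\nu(D,w)\geq\tau-1$. If in addition $(V,A_1)$ has at most two connected components, then $A_1$ can be partitioned into $\tau$ dijoins.
\item[{\bf R4}] For each $\tau\geq3$ there is a weighted digraph with minimum dicut weight $\tau$ and $\rho(\tau,D,w)=3\tau$ in which $A_1$ cannot be partitioned into a dijoin and a $(\tau-1)$-dijoin.
\end{enumerate}
By {\bf R1}, the conjectures of Woodall and of Edmonds and Giles hold asymptotically when $\rho=o(\tau)$, however large the digraph is. {\bf R3} removes the restriction $\tau=3$ from the result of~\cite{ACZ} for $\rho=3$, and it relaxes $w=\1$ to a connectivity condition.

\paragraph{The edge.} Schrijver's digraph, suitably weighted, has $\rho=3$, three components and $\nu=\tau-1$, so both parts of {\bf R3} are tight. By {\bf R1}, a dijoin can be split off once $\tau\geq4\rho-5$, while by {\bf R4} this can fail at $\tau=\rho/3$. In particular, {\bf R4} disproves the conjecture in \cite[\S8.5]{ACZ} that a dijoin can always be split off when $\tau\geq3$.

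We do not settle Woodall's Conjecture. Our positive results give nothing new when $\rho\geq4$ and $\tau\leq4\rho-6$.

\subsection{Our approach and a secondary result}

We use the two matroids $M_0,M_1$ of~\cite{ACZ}. They have rank $\rho$ and $\tau\rho$ elements, and each common basis gives a dijoin. We define them on $D$ itself rather than on a bipartite lift, which lets us keep track of the components of $(V,A_1)$.

The main new tool is Lemma~\ref{removable}. It considers a random basis, in any matroid, that contains each element with probability $1/\tau$. Outside an event of probability $O(\rho/\tau)$, the complement of this basis is a union of $\tau-1$ bases. A union bound over the flats would be too weak to show this. Instead we detect every obstruction by a single random quadratic form in $\rho$ variables, and we bound its trace. The lemma also gives a secondary result.
\begin{enumerate}
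\item[{\bf S}] If a set can be partitioned into $k$ bases in each of two matroids of rank $\rho\geq2$, then it contains $k-7\rho+10$ disjoint common bases.
\end{enumerate}
For {\bf R3} we show that, in rank three, alternating path exchanges fail only on certain parallel extensions of $M(K_4)$. We then use the connectivity assumption to leave that family.

\subsection{Contextual background}

For general digraphs and $w=\1$, the best lower bound we know of is $\nu\geq\lfloor\tau/6\rfloor$, due to Cornu\'ejols, Liu and Ravi~\cite{CLR}. They obtain better ratios, all below $1/2$, under edge-connectivity assumptions. {\bf R1} improves on $\lfloor\tau/6\rfloor$ whenever $\rho\leq\tau/5$, and it allows arcs of weight $0$. With such arcs, even the bound $\nu=\Omega(\tau)$ asked for by Shepherd and Vetta~\cite{SV} is open in general.

Kir\'aly conjectured that for $w=\1$ there are two disjoint $\lfloor\tau/2\rfloor$-dijoins (see~\cite{CLR}). Abdi, Cornu\'ejols and Zambelli~\cite{ACZa} obtained a partition into a $k$-dijoin and a $(\tau-k)$-dijoin when $w=\1$ and the underlying graph is $\tau$-edge-connected. {\bf R2} reaches the same conclusion with no connectivity assumption when $\rho\leq(\tau+12)/8$.

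It is conjectured that there is no gap when $(V,A_1)$ is connected (see \cite{CEKSS} and \cite[\S1.3]{ACZ}). Abdi, Dalirrooyfard and Neuwohner~\cite{ADN} proved this for $\tau=2$ and asked about two components. {\bf R3} settles both questions for $\rho\leq3$ and every $\tau$.

The case $\rho=0$ goes back to M\'esz\'aros~\cite{Meszaros}. Other recent work treats chordal digraphs~\cite{CLRchordal} and the lattice generated by dijoins~\cite{ACLS,LS}.

\subsection{Outline of the paper}

The matroids are set up in \S\ref{sec:frames}. We prove {\bf R1}, {\bf R2} and {\bf S} in \S\ref{sec:peel}, {\bf R3} in \S\ref{sec:three}, and {\bf R4} in \S\ref{sec:example}. Open questions are in \S\ref{sec:future}.

\subsection{Notation and terminology}

\paragraph{Digraphs.} For $x\in\mathbb{R}^A$ let $\partial x(v):=x(\delta^+(v))-x(\delta^-(v))$. For $J\subseteq A$ write $\partial J$ for $\partial\chi_J$. If $U$ is a shore, then $|J\cap\delta^+(U)|=\sum_{v\in U}\partial J(v)$. A set $J$ is a dijoin if and only if $D$ becomes strongly connected when the reverses of the arcs in $J$ are added.

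\paragraph{Matroids.} We write $r$ for rank, $\cl$ for closure, and $P(M)$ for the convex hull of the incidence vectors of the bases of $M$. A \emph{line} is a flat of rank two. In $M(K_4)$, the complement of a triangle is a \emph{star}, and two disjoint edges are \emph{opposite}.

\section{Frames, and the matroids $M_0,M_1$}\label{sec:frames}

This section adapts material from \cite[\S\S3--5]{ACZ} to digraphs that need not be bipartite. Working directly with $\partial$ is in the spirit of~\cite{Meszaros,ACZa}.

\subsection{Two classical theorems}

Two subsets of $S$ \emph{cross} if they intersect and their union is not $S$. A \emph{crossing family} contains the union and the intersection of any two of its members that cross. A function on such a family is \emph{crossing submodular} if it satisfies the submodular inequality on crossing pairs.

\begin{theorem}[Frank and Tardos, Fujishige; see {\cite[Theorems 49.7a and 49.8]{Schrijver03}}]\label{crossing}
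Let $g$ be an integer-valued crossing submodular function on a crossing family $\mathcal C$ over $S$, and let $k$ be an integer. If the polytope $\{x\in[0,1]^S: x(S)=k,\ x(X)\leq g(X)\ \forall X\in\mathcal C\}$ is nonempty, then it is $P(M)$ for a matroid $M$ on $S$.
\end{theorem}

\begin{theorem}[Edmonds; see {\cite[Chapters 40--42]{Schrijver03}}]\label{edmonds}
Let $M,M'$ be matroids on $E$.
\begin{enumerate}[(1)]
\item $P(M)=\{z\geq0: z(E)=r(E),\ z(F)\leq r(F)\text{ for every flat }F\}$.
\item A set $X\subseteq E$ is a union of $k$ independent sets of $M$ if and only if $|X\cap F|\leq k\,r(F)$ for every flat $F$.
\item $P(M)\cap P(M')$ is the convex hull of the incidence vectors of the common bases.
\end{enumerate}
\end{theorem}

\subsection{Frames}

Let $\tau\geq1$, and suppose that $A_1$ is a $\tau$-dijoin.

\begin{DE}
A \emph{$\tau$-frame of rank $\rho$} for $A_1$ consists of a vector $q\in\mathbb{Z}^V$ and a set $E$ of $\tau\rho$ \emph{tokens}, each placed at a vertex, such that
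$$\partial A_1=\tau q+m_E.$$
Here $m_X(v)$ is the number of tokens of $X\subseteq E$ placed at $v$. A set $J\subseteq A_1$ \emph{carries} $Q\subseteq E$ if $\partial J=q+m_Q$.
\end{DE}

Summing over $V$ gives $q(V)=-\rho$, so every carried set has size $\rho$. Tokens and carried sets play the roles of the active vertices and the sets of dyad centers in~\cite{ACZ}.

Taking $q=\lfloor\partial A_1/\tau\rfloor$ gives a frame of rank $\rho(\tau,D,w)$. Lowering some $q(v)$ by one and adding $\tau$ tokens at $v$ raises the rank by one. So frames of every rank $\rho\geq\rho(\tau,D,w)$ exist. Fix one.

\begin{LE}\label{M1}
The sets $Q\subseteq E$ of size $\rho$ with $q(U)+m_Q(U)\geq1$ for every shore $U$ are the bases of a matroid $M_1$ on $E$. Moreover, $\frac1\tau\1\in P(M_1)$.
\end{LE}
\begin{proof}
Let $S$ be the disjoint union of $V$ and $E$. For a shore $U$, let $\hat U$ consist of $U$ and the tokens placed in $U$. The sets $S-\hat U$ form a crossing family, and $g(S-\hat U):=\rho-1+q(U)$ is modular on crossing pairs.

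Consider the polytope of Theorem~\ref{crossing} with $k=\rho$. It contains the vector equal to $1/\tau$ on $E$ and $0$ on $V$, because $\tau q(U)+m_E(U)=w(\delta^+(U))\geq\tau$. So it is the base polytope of a matroid on $S$, and $M_1$ is the restriction of that matroid to $E$.
\end{proof}

\begin{LE}\label{kdijoin}
The following statements hold.
\begin{enumerate}[(1)]
\item If $\partial J=kq+m_X$ and $X$ is a union of $k$ disjoint bases of $M_1$, then $J$ is a $k$-dijoin. In particular, a set that carries a basis of $M_1$ is a dijoin.
\item Let $\tau\geq2$. Suppose that $J$ carries $Q$, and that $E-Q$ is a union of $\tau-1$ disjoint bases of $M_1$. Then $A_1-J$ is a $(\tau-1)$-dijoin, and $(q,E-Q)$ is a $(\tau-1)$-frame of rank $\rho$ for it, with matroid $M_1|(E-Q)$.
\end{enumerate}
\end{LE}
\begin{proof}
For (1), every shore $U$ satisfies $|J\cap\delta^+(U)|=kq(U)+m_X(U)\geq k$. For (2), note that $\partial(A_1-J)=(\tau-1)q+m_{E-Q}$ and apply (1).
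\end{proof}

\subsection{Colourings and swaps}

\begin{DE}
A \emph{colouring} is a partition of $E$ into \emph{parts} $Q_1,\ldots,Q_\tau$ such that $A_1$ has a partition $J_1,\ldots,J_\tau$ with $J_i$ carrying $Q_i$ for each $i$.
\end{DE}

\begin{LE}\label{M0}
The following statements hold.
\begin{enumerate}[(1)]
\item A colouring exists.
\item Let $J,J'$ carry $Q,Q'$, respectively. There is a bijection $\pi:Q-Q'\to Q'-Q$ with the following property. For each $X\subseteq Q-Q'$ there is $R\subseteq J\tr J'$ such that $J\tr R$ carries $Q\tr(X\cup\pi(X))$ and $J'\tr R$ carries $Q'\tr(X\cup\pi(X))$.
\item The carried sets are the bases of a matroid $M_0$ on $E$, and $\frac1\tau\1\in P(M_0)$.
\item Let $\tau\geq2$, and let the tokens $e,f$ lie in the same component of $(V,A_1)$. Then $\frac1\tau\1+\varepsilon(\chi_e-\chi_f)\in P(M_0)$ for all small $\varepsilon>0$.
\end{enumerate}
\end{LE}
\begin{proof}
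For $z\in\mathbb{R}^E$, let $m_z(v)$ be the sum of $z$ over the tokens at $v$. By total unimodularity, the polytope
$$N:=\{(x,z)\in[0,1]^{A_1}\times[0,1]^E:\ \partial x=q+m_z\}$$
is integral. It contains the point with all coordinates $1/\tau$.

{\bf (1)} An integral point of $N$ gives a set $J$ carrying a set $Q$. Then $\partial(A_1-J)=(\tau-1)q+m_{E-Q}$. The argument used only this kind of equation, so we can repeat it with $\tau-1$.

{\bf (2)} Take the arcs of $J-J'$ and the reverses of the arcs of $J'-J$. The net outflow of this digraph is $m_{Q-Q'}-m_{Q'-Q}$. So it decomposes into directed cycles and directed paths, possibly of length zero, where the paths match the tokens of $Q-Q'$ to those of $Q'-Q$. Let $\pi$ be this matching, and let $R$ consist of the arcs on the paths that start in $X$.

{\bf (3)} Part (2) gives the basis exchange axiom, and part (1) partitions $E$ into $\tau$ bases.

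{\bf (4)} The projection of $N$ to $z$ is $P(M_0)$. Start at the point with all coordinates $1/\tau$, and push $\varepsilon$ units of flow from $e$ to $f$ along an undirected path in $(V,A_1)$. After changing $z$ by $\varepsilon(\chi_e-\chi_f)$, the point is still in $N$.
\end{proof}

By (2), any two parts $Q,Q'$ of a colouring admit a bijection $\pi:Q\to Q'$ such that exchanging any $X\subseteq Q$ with $\pi(X)$ gives another colouring. We call such an exchange a \emph{swap}.

\section{Packing $\tau-4\rho+6$ dijoins and a $(4\rho-6)$-dijoin}\label{sec:peel}

In this section we prove {\bf R1}, {\bf R2} and {\bf S}.

\subsection{A random basis is usually removable}

\begin{DE}
Let $M$ be a matroid of rank $\rho$ on a set $E$ of size $\tau\rho$. A basis $Q$ is \emph{removable} if $E-Q$ can be partitioned into $\tau-1$ bases.
\end{DE}

The next lemma assumes nothing about the random basis beyond its marginals. The last step of the proof is the familiar fact that leverage scores sum to the dimension, as used in spectral sparsification~\cite{SS}.

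\begin{LE}\label{removable}
Let $M$ be a matroid of rank $\rho\geq2$ on $E$, and let $\tau\geq\rho$ be an integer. Let $Q$ be a random basis with $\Pr[e\in Q]=1/\tau$ for all $e\in E$. Then
$$\Pr[Q\text{ is not removable}]<\frac{3(\rho-1)}{\tau-\rho+2}.$$
\end{LE}
\begin{proof}
Note that $|E|=\tau\rho$. Let $\beta$ be the probability in question. Say that $Q$ \emph{overloads} a flat $F$ if
$$|F-Q|\geq(\tau-1)r(F)+1.$$
By Theorem~\ref{edmonds}~(2), $Q$ fails to be removable exactly when it overloads some flat.

\begin{claim}
There is a basis $B$ such that, with probability at least $\beta(\tau-\rho+2)/\tau$, $Q$ overloads $\cl(Z)$ for some $Z\subseteq B$.
\end{claim}
\begin{cproof}
For each non-removable value of $Q$, fix a flat $F_Q$ that it overloads. Write $F=F_Q$ and $s:=\tau r(F)-|F|$. The overloading inequality reads $r(F)-|Q\cap F|\geq s+1$. Hence $F\neq E$ and $s\leq r(F)-1\leq\rho-2$.

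Let $B$ be an independent copy of $Q$. Given $F$, the nonnegative integer $r(F)-|B\cap F|$ has expectation $s/\tau$. So $B\cap F$ spans $F$ with probability at least $1-(\rho-2)/\tau$. By averaging, some value of $B$ is as claimed.
\end{cproof}

Fix this $B$. For $e\in E$, let $C(e)$ be the minimal subset of $B$ that spans $e$. Any $j$ elements of a basis are spanned by the union of their sets $C(e)$, so that union has size at least $j$. By Hall's theorem we can fix, for each value of $Q$, a bijection $\pi_Q:Q\to B$ with $\pi_Q(e)\in C(e)$ for all $e\in Q$. For $e\in E$ and $v\in B$ let
$$p_e(v):=\Pr[\pi_Q(e)=v\mid e\in Q].$$
Each $p_e$ is a probability distribution on $C(e)$. Exactly one element of $Q$ is mapped to each $v\in B$, so
\begin{equation}\label{eq:mass}
\sum_{e\in E}p_e(v)=\tau\qquad\text{for all }v\in B.
\end{equation}

For $x\in\mathbb{R}^B$, let $\mu_e(x):=\sum_v p_e(v)x_v$ and $\sigma_e(x):=\sum_v p_e(v)(x_v-\mu_e(x))^2$. Define two positive semidefinite quadratic forms on $\mathbb{R}^B$:
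$$\Phi(x):=\sum_{e\in E}\sigma_e(x),\qquad
\Phi_Q(x):=\sum_{e\in Q}\Big(\big(x_{\pi_Q(e)}-\mu_e(x)\big)^2+2\sigma_e(x)\Big).$$
Conditioned on $e\in Q$, the element $\pi_Q(e)$ has distribution $p_e$. Therefore
\begin{equation}\label{eq:mean}
\Ex\,\Phi_Q=\frac3\tau\,\Phi.
\end{equation}

\begin{claim}
If $Z\subseteq B$ and $Q$ overloads $\cl(Z)$, then $\Phi_Q(\chi_Z)>\Phi(\chi_Z)$.
\end{claim}
\begin{cproof}
Write $y_e:=p_e(Z)$, so that $\mu_e(\chi_Z)=y_e$ and $\sigma_e(\chi_Z)=y_e(1-y_e)$. By \eqref{eq:mass},
$$\sum_{e\in E}y_e^2=\tau|Z|-\Phi(\chi_Z).$$
We have $y_e=1$ for all $e\in\cl(Z)$, so overloading gives
$$\sum_{e\notin Q}y_e^2\geq(\tau-1)|Z|+1.$$
Subtracting, we get $|Z|-\sum_{e\in Q}y_e^2\geq\Phi(\chi_Z)+1$.

Let $Q_Z:=\pi_Q^{-1}(Z)$, a set of size $|Z|$. Keeping only the terms of $\Phi_Q$ indexed by $Q_Z$,
\begin{align*}
\Phi_Q(\chi_Z)&\geq\sum_{e\in Q_Z}\big((1-y_e)^2+2y_e(1-y_e)\big)\\
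&=|Z|-\sum_{e\in Q_Z}y_e^2\ \geq\ \Phi(\chi_Z)+1.\qedhere
\end{align*}
\end{cproof}

\begin{claim}
The probability that $\Phi_Q(x)>\Phi(x)$ for some $x\in\mathbb{R}^B$ is less than $3(\rho-1)/\tau$.
\end{claim}
\begin{cproof}
The kernel of $\Phi$ contains $\1$. So $W:=\mathbb{R}^B/\ker\Phi$ has dimension at most $\rho-1$, and $\Phi$ defines an inner product on $W$. By \eqref{eq:mean}, every $\Phi_Q$ that occurs with positive probability vanishes on $\ker\Phi$. It therefore defines a positive semidefinite operator on $W$.

Again by \eqref{eq:mean}, the expected trace of this operator is $3\dim W/\tau$. If $\Phi_Q(x)>\Phi(x)$ for some $x$, then the operator has an eigenvalue greater than $1$, and so its trace is greater than $1$. Markov's inequality gives the claim.
\end{cproof}

The three claims give $\beta(\tau-\rho+2)/\tau<3(\rho-1)/\tau$, as required.
\end{proof}

\subsection{Removing dijoins one at a time}

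\begin{theorem}\label{main}
Let $\rho\geq2$ and $\tau\geq4\rho-6$ be integers. Suppose that every dicut of $(D,w)$ has weight at least $\tau$, and that $\rho(\tau,D,w)\leq\rho$. Then $A_1$ can be partitioned into $\tau-4\rho+6$ dijoins and a $(4\rho-6)$-dijoin.
\end{theorem}
\begin{proof}
We use induction on $\tau$ to prove the conclusion for every $\tau$-dijoin $A_1$ that has a $\tau$-frame of rank $\rho$. The case $\tau=4\rho-6$ is trivial. So let $\tau\geq4\rho-5$, that is, $3(\rho-1)\leq\tau-\rho+2$.

By Lemmas~\ref{M1} and~\ref{M0}~(3), the vector $\frac1\tau\1$ lies in $P(M_0)\cap P(M_1)$. By Theorem~\ref{edmonds}~(3), it is the vector of marginals of a random common basis. By Lemma~\ref{removable}, some common basis $Q$ is removable in $M_1$.

Let $J\subseteq A_1$ carry $Q$. By Lemma~\ref{kdijoin}, $J$ is a dijoin, and $A_1-J$ is a $(\tau-1)$-dijoin with a frame of rank $\rho$. Apply the induction hypothesis to $A_1-J$.
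\end{proof}

The last set in the partition is itself a dijoin, so $\nu(D,w)\geq\tau-4\rho+7$. This inequality is vacuous when $\tau<4\rho-6$. Thus {\bf R1} holds.

\begin{CO}
If moreover $\tau\geq8\rho-12$, then $A_1$ can be partitioned into a $k$-dijoin and a $(\tau-k)$-dijoin for each $k\in[\tau-1]$.
\end{CO}
\begin{proof}
We may assume that $k\leq\tau/2$, so that $k\leq\tau-4\rho+6$. Take the union of $k$ of the dijoins from Theorem~\ref{main}, and take its complement in $A_1$.
\end{proof}

\begin{CO}
Let $M,M'$ be matroids of rank $\rho\geq2$ on $E$. If $E$ can be partitioned into $k$ bases of $M$, and also into $k$ bases of $M'$, then there are $k-7\rho+10$ disjoint common bases.
\end{CO}
\begin{proof}
By Theorem~\ref{edmonds}~(3), there is a random common basis with marginals $1/k$. If $k\geq7\rho-8$, then $6(\rho-1)\leq k-\rho+2$. By Lemma~\ref{removable}, some common basis is then removable in both matroids. Delete it and repeat until $k=7\rho-9$. What remains still contains a common basis.
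\end{proof}

\section{Woodall's Conjecture is true for $\rho\leq3$.}\label{sec:three}

In this section we prove {\bf R3}. Throughout, $\tau\geq2$, we are given a $\tau$-frame of rank three, and $M:=M_1$. Since $\frac1\tau\1\in P(M)$, the matroid has no loops, its parallel classes have size at most $\tau$, and its lines have size at most $2\tau$.

A triple is \emph{simple} if no two of its elements are parallel. A simple triple is either a basis or \emph{collinear}, meaning that it spans a line. A colouring is \emph{simple} if all its parts are simple.

\subsection{Swaps between two parts}

The first lemma uses the exchange argument of Davies and McDiarmid~\cite{DM}.

\begin{LE}\label{simple}
There is a simple colouring.
\end{LE}
\begin{proof}
Choose a colouring with the fewest parallel pairs inside parts. Suppose that a part $Q$ has two elements in a parallel class $C$. As $|C|\leq\tau$, some part $Q'$ misses $C$.

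Consider two matchings on $Q\cup Q'$. The first is given by the swap bijection. The second pairs up as many elements as possible within each parallel class. Their union is bipartite, and the two sides of a bipartition arise from $Q,Q'$ by a swap. These sides split every parallel class as evenly as possible, so the number of parallel pairs inside parts drops. This is a contradiction.
\end{proof}

\begin{LE}\label{twoparts}
Let $T,Q$ be simple parts of a colouring. Suppose that $T$ spans a line $L$ and $|Q\cap L|\leq1$. Then at least one of the following holds.
\begin{enumerate}[(1)]
\item Some swap turns $T,Q$ into two bases.
\item $Q\cap L=\emptyset$ and $M|(T\cup Q)\cong M(K_4)$. Moreover, each triangle of this $M(K_4)$, together with its complementary star, arises from $T,Q$ by a swap.
\end{enumerate}
\end{LE}
\begin{proof}
Suppose that (1) fails. Write $T=\{t_1,t_2,t_3\}$ and $Q=\{x_1,x_2,x_3\}$, where the swap bijection pairs $t_i$ with $x_i$. Let $\{i,j,k\}=\{1,2,3\}$. If $x_i\notin L$, then $\{x_i,t_j,t_k\}$ is a basis. So $\{t_i,x_j,x_k\}$ is not a basis, that is, $t_i\in\cl\{x_j,x_k\}$.

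Suppose that $x_3\in L$, so that $x_1,x_2\notin L$. Then $t_1$ and $x_3$ both lie on the distinct lines $L$ and $\cl\{x_2,x_3\}$, so they are parallel. Likewise $t_2$ is parallel to $x_3$, which contradicts the simplicity of $T$. By symmetry $Q\cap L=\emptyset$, and so $t_i\in\cl\{x_j,x_k\}$ for all $i$.

If $Q$ were collinear, its line would contain $T$ and equal $L$. So $Q$ is a basis. The six elements are pairwise non-parallel. The triple $T$ and the three triples $\{t_i,x_j,x_k\}$ span four distinct lines, and each of these lines contains exactly three of the six elements. Every other triple shares two elements with one of these four triples, so it is a basis. Thus $M|(T\cup Q)\cong M(K_4)$, with $t_i$ opposite to $x_i$. The swaps produce all four triangles.
\end{proof}

In case (2) we say that $Q$ \emph{completes} $T$.

\subsection{The exceptional matroids}

\begin{DE}
$M$ is \emph{exceptional} if $E$ can be partitioned into a set $K$ with $M|K\cong M(K_4)$ and $\tau-2$ triples, each of which is parallel, element by element, to a star of $K$.
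\end{DE}

\begin{theorem}\label{structure}
Suppose that no colouring consists of bases of $M$. Then $M$ is exceptional. Moreover, some colouring consists of a triangle of $K$, its complementary star, and $\tau-2$ triples parallel to stars of $K$.
\end{theorem}
\begin{proof}
Call a colouring \emph{optimal} if it is simple and, subject to this, has the fewest collinear parts. Optimal colourings exist by Lemma~\ref{simple}, and each of them has a collinear part.

\begin{claim}
Let $T$ be a collinear part of an optimal colouring. Every other part either has at least two elements in $\cl(T)$, or misses $\cl(T)$ and completes $T$. At least one part completes $T$.
\end{claim}
\begin{cproof}
Outcome (1) of Lemma~\ref{twoparts} would contradict optimality. The last assertion holds because $|\cl(T)|\leq2\tau<3+2(\tau-1)$.
\end{cproof}

Fix an optimal colouring, a collinear part $T$, and a part $S$ that completes $T$. Let $K:=T\cup S$. Replacing $T,S$ by any triangle of $K$ and its complement gives another optimal colouring. So Claim~1 applies to all four triangles of $K$. Let $Q$ be any part other than $T$ and $S$. It remains to show that $Q$ is parallel to a star of $K$.

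\begin{claim}
$Q$ is a basis, and it has exactly two elements on the line of some triangle of $K$.
\end{claim}
\begin{cproof}
If $Q$ is collinear, then it completes no triangle. By Claim~1 its line then coincides with the lines of all four triangles, which is impossible. So $Q$ is a basis.

Suppose that the second assertion fails. Then $Q$ completes all four triangles. Call the three lines spanned by pairs from $Q$ its \emph{sides}. Each element of $K$ lies on exactly one side, and each triangle has exactly one element on each side. So two elements of $K$ on the same side are opposite. It follows that each side contains exactly one opposite pair from $K$, and hence exactly one element of the star $S$.

A swap between $T$ and $Q$ gives an optimal colouring whose new collinear part spans a side of $Q$. In that colouring, $S$ contradicts Claim~1.
\end{cproof}

We may assume that the triangle in Claim~2 is $T$. Let $L:=\cl(T)$, and write $Q=\{x_1,x_2,x_3\}$ with $x_1,x_2\in L$ and $x_3\notin L$. Write $S=\{s_1,s_2,s_3\}$, where the swap bijection between $S$ and $Q$ pairs $s_i$ with $x_i$. Let $t_i\in T$ be opposite to $s_i$. Consider the two swaps that replace $S,Q$ by
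$$\text{(a)}\quad\{s_1,x_2,x_3\},\ \{x_1,s_2,s_3\};\qquad\qquad\text{(b)}\quad\{x_1,s_2,x_3\},\ \{s_1,x_2,s_3\}.$$
Each of these four triples has exactly one element in $L$. The triples in (a) are simple unless $x_3$ is parallel to $s_1$. Those in (b) are simple unless $x_3$ is parallel to $s_2$.

\begin{claim}
If both triples in (a) are simple, then both are collinear. The same holds for (b).
\end{claim}
\begin{cproof}
If both are bases, then the new colouring is optimal and contradicts Claim~1. Suppose that exactly one is collinear. Then the swap has added one collinear part. This part meets $L$ in exactly one element, so by Lemma~\ref{twoparts} a further swap turns it and $T$ into two bases. The result is a simple colouring with fewer collinear parts than an optimal one, a contradiction.
\end{cproof}

By the symmetry between the indices $1$ and $2$, we may assume that $x_3$ is not parallel to $s_1$. Claim~3 then applies to (a). It gives $x_1\in L\cap\cl\{s_2,s_3\}$, so $x_1$ is parallel to $t_1$. It also gives $x_2\in\cl\{s_1,x_3\}$.

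If $x_3$ is parallel to $s_2$, then $x_2\in L\cap\cl\{s_1,s_2\}$ is parallel to $t_3$. So $Q$ is parallel to the star $\{t_1,t_3,s_2\}$.

Otherwise Claim~3 applies to (b) as well. Then $x_2\in L\cap\cl\{s_1,s_3\}$ is parallel to $t_2$. Also, $x_3$ lies on both $\cl\{x_1,s_2\}=\cl\{s_2,s_3\}$ and $\cl\{s_1,x_2\}=\cl\{s_1,s_3\}$, so it is parallel to $s_3$. So $Q$ is parallel to the star $\{t_1,t_2,s_3\}$.
\end{proof}

\subsection{Packing $\tau$ dijoins}

\begin{theorem}\label{rho3}
Let $\tau\geq2$. Suppose that every dicut of $(D,w)$ has weight at least $\tau$, and that $\rho(\tau,D,w)\leq3$.
\begin{enumerate}[(1)]
\item $A_1$ can be partitioned into $\tau-2$ dijoins and a $2$-dijoin. In particular, $\nu(D,w)\geq\tau-1$.
\item If $(V,A_1)$ has at most two components, then $A_1$ can be partitioned into $\tau$ dijoins.
\end{enumerate}
\end{theorem}
\begin{proof}
Take a frame of rank three. A colouring by bases gives a partition of $A_1$ into $\tau$ dijoins, by Lemma~\ref{kdijoin}~(1). So we may assume that $M$ is exceptional, with a colouring as in Theorem~\ref{structure}.

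{\bf (1)} The $\tau-2$ parts outside $K$ are bases, so they are carried by dijoins. The set $K$ is a union of two disjoint bases, so the remaining arcs form a $2$-dijoin by Lemma~\ref{kdijoin}~(1).

{\bf (2)} The three opposite pairs of $K$ span lines $C_1,C_2,C_3$ that partition $E$. Each star has one element in each opposite pair, so $|C_i|=\tau$ for all $i$.

\begin{claim}
$M_0$ and $M$ have a common basis $Q$ with $|Q\cap C_i|=2$ for some $i$.
\end{claim}
\begin{cproof}
There are at most two components. So for some $i\neq j$ there are tokens $e\in C_i$ and $f\in C_j$ in the same component. Let $z:=\frac1\tau\1+\varepsilon(\chi_e-\chi_f)$ for a small $\varepsilon>0$. By Lemma~\ref{M0}~(4), $z\in P(M_0)$.

Each parallel class of $M$ has at most $\tau-1$ elements. The line of a triangle has at most $3+2(\tau-2)=2\tau-1$ elements, and the only other lines are $C_1,C_2,C_3$. Thus $|F|<\tau r(F)$ for every nonempty proper flat $F$. By Theorem~\ref{edmonds}~(1), $z\in P(M)$.

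Since $z(C_i)>1$, Theorem~\ref{edmonds}~(3) gives a common basis with more than one element in the line $C_i$.
\end{cproof}

Up to replacing elements by parallel ones, $Q$ consists of an opposite pair and one more edge of $K_4$. These edges form a Hamilton path $Y$. The set $K-Y$ is also a Hamilton path, so $E-Y$ is a union of $\tau-1$ disjoint bases. Parallel elements are interchangeable in $M$, so the same holds for $E-Q$.

Let $J$ carry $Q$. By Lemma~\ref{kdijoin}, $J$ is a dijoin, and $A_1-J$ is a $(\tau-1)$-dijoin with a frame whose matroid is $M|(E-Q)$. If $\tau=2$, we are done.

Let $\tau\geq3$. If $M|(E-Q)$ were exceptional, it would meet all six parallel classes of $M$, and each $C_j-Q$ would have $\tau-1$ elements. But $|C_i-Q|=\tau-2$. So it is not exceptional, and Theorem~\ref{structure} gives a partition of $A_1-J$ into $\tau-1$ dijoins.
\end{proof}

\begin{CO}
Let $D$ be a digraph whose dicuts all have size at least $\tau\geq2$. If $\rho(\tau,D,\1)\leq3$, then $A$ can be partitioned into $\tau$ dijoins. The same holds if at most seven vertices have $|\delta^+(v)|\not\equiv|\delta^-(v)|\pmod\tau$.
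\end{CO}
\begin{proof}
No dicut is empty, so $D$ is weakly connected and Theorem~\ref{rho3}~(2) applies. For the last assertion, note that the values of $\rho$ for $D$ and for its reverse add up to the number of such vertices. One of the two values is therefore at most three.
\end{proof}

\section{Analyzing an example}\label{sec:example}

In this section we prove {\bf R4}, and it is convenient to allow integer weights. Fix $\tau\geq3$. In a weighted digraph, call a dijoin $J$ \emph{detachable} if $\chi_J\leq w$ and every dicut has weight at least $\tau-1$ under $w-\chi_J$.

\subsection{Schrijver's digraph}

Let $H$ have vertices $a_i,b_i,c_i,d_i$, with indices modulo $3$, and the following arcs for each $i$:
\begin{itemize}
\item $c_ib_i$, of weight $\tau-1$;
\item $a_ib_i$ and $c_id_i$, of weight $1$;
\item $c_ia_{i+1}$, $c_id_{i-1}$, $a_ib_{i-1}$ and $d_ib_{i+1}$, of weight $0$.
\end{itemize}
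This is the digraph of~\cite{Schrijver80}, with the weights attributed to Harvey in \cite[\S1.3]{ACZ}. Let $O_i:=\{a_ib_i,c_id_i\}$, and let
$$I_0:=\{c_1b_1,c_2b_2,c_3b_3\},\qquad I_i:=\{c_ib_i\}\cup O_{i+1}\cup O_{i+2}\quad(i=1,2,3).$$
The weight vector of $H$ equals
\begin{equation}\label{eq:frac}
(\tau-\tfrac32)\chi_{I_0}+\tfrac12(\chi_{I_1}+\chi_{I_2}+\chi_{I_3}).
\end{equation}

\begin{LE}\label{gadget}
The sets $I_0,I_1,I_2,I_3$ are dijoins of $H$. No dijoin of $H$ other than $I_0$ is detachable.
\end{LE}
\begin{proof}
Adding the reverses of the arcs in $I_0$ creates the directed cycle $c_1d_1b_2c_2d_2b_3c_3d_3b_1c_1$, and each $a_{i+1}$ lies on the path $c_ia_{i+1}b_{i+1}$. Adding the reverses of the arcs in $I_1$ creates the directed cycle $b_1c_1d_3c_3d_2c_2d_1b_2a_2b_1$ and the path $c_3a_1b_3a_3b_2$. In both cases the result is strongly connected. The sets $I_2,I_3$ follow by symmetry.

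Let $J$ be detachable. The dicuts at the source $c_i$ and at the sink $b_i$ have weight $\tau$, so $J$ has exactly one arc in each. Hence $J$ meets $O_i\cup\{c_ib_i\}$ in either $O_i$ or $\{c_ib_i\}$. Call $i$ \emph{outer} in the first case. The sets
$$U_0:=\{c_1,c_2,c_3,d_1,d_2,d_3\},\qquad U_i:=\{c_i,c_{i+1},d_i,a_{i+1},a_{i+2},b_{i+1}\}\quad(i=1,2,3)$$
are shores. The arcs of nonzero weight in $\delta^+(U_0)$ are those of $I_0$. The arcs of nonzero weight in $\delta^+(U_i)$ are $c_ib_i$, $c_{i+1}d_{i+1}$ and $a_{i+2}b_{i+2}$, of total weight $\tau+1$.

If all three indices are outer, then $J$ misses $\delta^+(U_0)$. If only $i$ is outer, then $J$ misses $\delta^+(U_i)$. If only $i$ is not outer, then $J$ has three arcs in $\delta^+(U_i)$ and leaves weight $\tau-2$ there. So no index is outer, and $J=I_0$.
\end{proof}

By \eqref{eq:frac}, every dicut of $H$ has weight at least $\tau$. In a packing of size $\tau$ every dijoin would be detachable, but $I_0$ can be used only $\tau-1$ times. Since $H$ has $\rho=3$ and its arcs of nonzero weight form three components, {\bf R3} is tight.

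\subsection{An instance with no detachable dijoin}

We glue copies of $H$ along minimum dicuts, reversing the standard decomposition used for instance in \cite[Appendix B]{ACZ}. Take copies $H^1,\ldots,H^\tau$ of $H$ and new vertices $s,t,u_1,\ldots,u_\tau$. For each $j\in[\tau]$, do the following.
\begin{itemize}
\item Delete the source $c_1^j$. Let $W_j$ be the set of the other eleven vertices of $H^j$.
\item Add arcs from both $s$ and $u_j$ to each of the four former out-neighbours of $c_1^j$. Give $sd_1^j$ weight $1$, give $u_jb_1^j$ weight $\tau-1$, and give the other six arcs weight $0$.
\item Add the arc $u_jt$, of weight $1$.
\end{itemize}
Call the result $(D,w)$. We identify $sd_1^j$ and $u_jb_1^j$ with the arcs $c_1d_1$ and $c_1b_1$ of $H^j$, respectively.

\begin{theorem}\label{counter}
The minimum weight of a dicut of $(D,w)$ is $\tau$, and $\rho(\tau,D,w)=3\tau$. No dijoin of $(D,w)$ is detachable.
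\end{theorem}
\begin{proof}
The $3\tau$ vertices $a_i^j$ have imbalance $1$, and the $3\tau$ vertices $d_i^j$ have imbalance $-1$. All other imbalances are divisible by $\tau$. So $\rho(\tau,D,w)=3\tau$.

\begin{claim}
Fix $j\in[\tau]$. Take $I_2$ or $I_3$ in $H^j$, take $I_0$ or $I_1$ in each $H^\ell$ with $\ell\neq j$, and take the arc $u_jt$. The union is a dijoin of $D$.
\end{claim}
\begin{cproof}
Add the reverses of the chosen arcs. Each original copy $H^\ell$ becomes strongly connected, and a single arc enters $c_1^\ell$. That arc comes from $d_1^\ell$ if $\ell=j$, and from $b_1^\ell$ otherwise.

So in $D$, every vertex of $W_\ell$ can be reached from both $s$ and $u_\ell$. It can reach $s$ if $\ell=j$, and it can reach $u_\ell$ otherwise. The closed walks $s\to W_\ell\to u_\ell\to t\to u_j\to W_j\to s$, for $\ell\neq j$, therefore cover all the vertices.
\end{cproof}

For each $j$, form a random dijoin of this kind. In $H^j$, choose $I_2$ and $I_3$ with probability $1/2$ each. In every other copy, choose $I_1$ with probability $1/(2\tau-2)$, and $I_0$ otherwise. By \eqref{eq:frac}, the expected incidence vectors of these $\tau$ dijoins sum to $w$. So every dicut has weight at least $\tau$. The dicut $\delta^+(s)$ has weight exactly $\tau$.

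\begin{claim}
If $J$ is a detachable dijoin of $(D,w)$, then its arcs in $H^j$ form a detachable dijoin of $H^j$, for each $j$.
\end{claim}
\begin{cproof}
Let $U$ be a shore of $H^j$. If $c_1^j\notin U$, then $U$ is a shore of $D$. Otherwise $(U-c_1^j)\cup(V(D)-W_j)$ is a shore of $D$. In either case, the dicut of $D$ has the same arcs of nonzero weight as the dicut of $H^j$.
\end{cproof}

By Claim~2 and Lemma~\ref{gadget}, a detachable dijoin contains none of the arcs $sd_1^j$. It therefore misses the dicut $\delta^+(s)$, a contradiction.
\end{proof}

Suppose that $w=c+c'$ for nonnegative integral $c,c'$ with minimum dicut weights at least $1$ and $\tau-1$, respectively. Then the support of $c$ is a detachable dijoin, which Theorem~\ref{counter} forbids. This proves {\bf R4} and disproves the conjecture of \cite[\S8.5]{ACZ} for every $\tau\geq3$. By Theorems~\ref{main} and~\ref{rho3}~(1), that conjecture does hold when $\tau\geq4\rho-5$ and when $\rho\leq3$.

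\section{Directions for further research}\label{sec:future}

\subsection{The size of the gap}

Theorem~\ref{counter} shows that splitting off one dijoin at a time can get stuck while $\tau$ is still linear in $\rho$. This limits the method but not necessarily the gap. We know of no instance whose gap exceeds one.

\begin{QU}
Is $\nu(D,w)\geq\tau-o(\rho)$? Is $\nu(D,w)\geq\tau-1$ always?
\end{QU}

\subsection{Rank four}

In rank three, all obstructions to a colouring by bases lie in one explicit family, and a single well-chosen dijoin leads out of that family.

\begin{QU}
Is there a similar description in rank four, and does it imply Woodall's Conjecture for $\rho=4$?
\end{QU}

\end{document}
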